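\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\I}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rn}{R_n^{(p,q)}}
\newcommand{\nr}[2]{\|#1\|_{(#2)}}
\newcommand{\bmu}{\bar\mu}

\begin{document}

\title{Exact Adaptive Rates\\ for Density Estimation on the Cube}
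\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the minimax $\LL_p$-risk, logarithms included, for
densities on $[0,1]^d$ in an arbitrary anisotropic Nikol'skii ball. The
smoothness parameters range over $(0,\infty)^d$, the integrability indices over
$[1,\infty]^d$ and $p$ over $[1,\infty]$, and the densities may be unbounded. One
estimator, which depends neither on the ball nor on $p$, attains this order
whenever uniformly consistent estimation is possible. Adaptation therefore costs
nothing in rate, even on the boundary between the dense and sparse zones, where
we identify the exact power of $\log n$. The estimator applies a
Goldenshluger--Lepski rule in a family of rearrangement-invariant norms and
merges the outputs by soft thresholding.

\medskip\noindent{\footnotesize\textbf{Keywords.} Multivariate density
estimation, Boundary bias, Adaptive estimation, Oracle inequality, Nikol'skii
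classes, Decreasing rearrangement.

\smallskip\noindent\textbf{AMS Subject Classification.} 62G05, 62G20.}
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
L'ordre exact du risque minimax $\LL_p$ est obtenu pour toute boule de Nikol'skii
anisotrope de densit\'es sur $[0,1]^d$, born\'ees ou non. Un m\^eme estimateur,
ind\'ependant de la boule et de $p$, atteint cet ordre d\`es qu'une estimation
uniform\'ement consistante est possible.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random vectors with a common density $f$ on
$\Delta_d=[0,1]^d$. For $1\le p\le\infty$ and $1\le q<\infty$, the risk of an
estimator $\tilde f$ is
\[
\Rn(\tilde f,f)=\bigl(\E\|\tilde f-f\|_p^q\bigr)^{1/q},
\]
where $\|\cdot\|_p$ is the norm of $\LL_p(\Delta_d)$. We consider densities that
have smoothness $s_i$ in the $i$th direction, measured in $\LL_{r_i}$. We ask
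whether a single estimator can be minimax, up to a constant, for all values of
these parameters.

Our starting point is the work of \citet{BEK}. They combine boundary kernels with
the method of \citet{GL11} and obtain the adaptive rate
$n^{-\bar s/(2\bar s+1)}$, with $1/\bar s=\sum_i1/s_i$, over anisotropic
Sobolev--Slobodetskii classes. In their theorem all the $r_i$ equal $p$, and each
$s_i$ is limited by the order of a kernel chosen beforehand. They remove this
limit for isotropic classes only. Their oracle inequalities concern bounded
densities. Later work on more general domains \citep{BKO,BK26} deals with the
pointwise risk.

When the $r_i$ differ from $p$, the rate has an elbow between a \emph{dense} and
a \emph{sparse} zone. For univariate densities this was shown by \citet{DJKP96}.
In the Gaussian white noise model the anisotropic problem was studied by
\citet{KLP}, and adaptation without logarithmic loss in the dense zone was
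achieved by \citet{Jud} for $d=1$ and by \citet{Lep15} for any $d$. Less is known
in the density model. \citet{Aka} obtains optimal adaptation on the cube for
$p=2$ and $r_1=\dots=r_d$, and \citet{Lep13} treats $p=\infty$. To our knowledge
the most general results are those of \citet{GL14} and \citet{LW}, stated on
$\R^d$. They cover bounded densities, a bounded range of smoothness, $r_i>1$ and
$1<p<\infty$. Their upper and lower bounds differ by a power of $\log n$ in the
dense zone and on its boundary, and \citet{LW} state optimal adaptation there as
an open problem. Unbounded densities lead to different rates. This was shown for
$d=1$ by \citet{Bir}, for $p=2$, and by \citet{Sart}, whose estimator is minimax
or nearly minimax over a wide range of Besov classes.

We solve the problem on the cube for all parameters. Theorem~\ref{thm:main} gives
the exact order of the minimax risk over every Nikol'skii ball, with or without a
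bound on $\|f\|_\infty$, and one estimator that attains it. Compared with the
results above, it removes the logarithmic loss in the dense zone, the upper limit
on the smoothness, the condition $r_i>1$, the boundedness assumption and the
dependence of the estimator on $p$. It also gives the exact power of $\log n$ on
the boundary of the dense zone. We do not treat densities on $\R^d$, for which a
further zone appears.

The main idea is to control the error separately at each level $\mu$, through its
largest average over a set of measure $\mu$. In that norm a constant bandwidth is
enough, even for spatially inhomogeneous densities, and the noise carries a
factor $\log(e/\mu)$ in place of $\log n$. A thresholding step then produces one
estimator that is good at all levels (Theorem~\ref{thm:oracle}). Several
ingredients are borrowed. The comparison rule used at each level is that of
\citet{GL11}. Turning the smoothing window towards the interior of the cube
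follows \citet{BEK}. Geometrically spaced nodes, which give boundedness at all
orders, come from the extension operator of \citet{See}. Estimating the noise
level by symmetrization goes back to \citet{Kol} and \citet{BBL}. Lower bounds
that use many scales at once in a critical case appear in \citet{DJKP97}.

Section~\ref{sec:bias} introduces the norms, the boundary estimators and the
functional classes. Section~\ref{sec:proc} describes the procedure,
Section~\ref{sec:results} states the results and Section~\ref{sec:proofs}
contains the proofs.

\section{Boundary estimators and their bias}\label{sec:bias}

\subsection{A family of norms}

We write $|E|$ for Lebesgue measure and $u^*$ for the decreasing rearrangement of
$|u|$. For $u\in\LL_1(\Delta_d)$ and $0<\mu\le1$ let
\[
\nr u\mu=\frac1\mu\int_0^\mu u^*(t)\,dt=\sup_{|E|=\mu}\frac1\mu\int_E|u|,
\qquad \nr u0=\|u\|_\infty .
\]
We use the following classical facts \citep[see][]{BS}. For $0<\mu\le\mu'\le1$
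and $1\le r\le\infty$,
\begin{equation}\label{eq:basic}
\nr u{\mu'}\le\nr u\mu\le\frac{\mu'}{\mu}\nr u{\mu'},\qquad
\nr u\mu\le\mu^{-1/r}\|u\|_r,\qquad
\bigl|\{|u|>\nr u\mu\}\bigr|\le\mu .
\end{equation}
Hardy's inequality gives, for $1<r<\infty$,
\begin{equation}\label{eq:hardy}
\sum_{k\ge0}2^{-k}\nr u{2^{-k}}^r\le C_r\|u\|_r^r .
\end{equation}
We call \emph{admissible} any of the norms $\|\cdot\|_r$ and $\nr\cdot\mu$. A
linear operator of norm at most $C$ on both $\LL_1$ and $\LL_\infty$ has norm at
most $C$ for every admissible norm.

\subsection{Boundary operators of growing order}

We begin in dimension one. Let $j\in\N=\{0,1,\dots\}$, $h=2^{-j}$ and
$1\le M\le\max(1,j-1)$. Let $E_j$ be the operator that averages a function over
each dyadic interval of length $h$. On a dyadic interval
$[x_0,x_0+h]\subset[0,1/2]$, define $T_j^Mu$ to be the polynomial of degree less
than $M$ that has the same averages as $u$ on the windows
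\[
[x_0,\,x_0+2^lh],\qquad l=0,\dots,M-1 .
\]
On $[1/2,1]$ use the mirror image of this construction, and put $T_0^1=E_0$. All
windows lie in $[0,1]$. We write $T_j$ for $T_j^M$ with $M=\max(1,j-1)$. The
degree of $T_j$ tends to infinity with $j$, but its norm stays bounded.

\begin{lemma}\label{lem:op}
Every $T_j^M$ has norm at most $1200$ on $\LL_1$ and on $\LL_\infty$, and
$T_j^M=T_j^ME_j$.
\end{lemma}

On $\Delta_d$, we write $T^M_{j,i}$ and $T_{j,i}$ for these operators acting on
the $i$th variable. For $j\in\N^d$ we put $T_j=\prod_iT_{j_i,i}$, and we define
$E_j$ in the same way. Thus $E_j$ averages over the cells of a dyadic grid, each
of volume $V_j=2^{-|j|}$, where $|j|=\sum_ij_i$. Every $T_j$ has norm at most
$\Lambda=1200^d$ for every admissible norm.

\subsection{Bias over Nikol'skii classes}

Let $\nabla^m_{i,y}u(x)$ be the $m$th forward difference of $u$ at $x$, with step
$y>0$ in the $i$th direction. We set it to $0$ when $x_i+my>1$.

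\begin{definition}
Let $s\in(0,\infty)^d$ and let $m$ be the smallest integer larger than
$\max_is_i$. Let $r=(r_0,r_1,\dots,r_d)\in[1,\infty]^{d+1}$ with
$r_0\ge\max_{i\ge1}r_i$. Put
\[
|u|_{s,r}=\max\Bigl\{\|u\|_{r_0},\ \max_{1\le i\le d}\,\sup_{y>0}\,
y^{-s_i}\|\nabla^m_{i,y}u\|_{r_i}\Bigr\}.
\]
For $L>1$, $\cN(s,r,L)$ is the set of probability densities $f$ on $\Delta_d$
with $|f|_{s,r}\le L$.
\end{definition}

The choice $r_0=\max_{i\ge1}r_i$ gives the usual Nikol'skii ball. The choice
$r_0=\infty$ adds the boundedness assumption of \citet{GL14}. The condition $L>1$
only excludes trivial classes, since every density has $\|f\|_{r_0}\ge1$.

\begin{proposition}\label{prop:bias}
Let $m\ge1$, $j\ge2m+2$ and $m\le M\le j-1$. There is a constant $C_m$, depending
only on $m$, such that for every admissible norm
\begin{equation}\label{eq:bias}
\|T^M_{j,i}u-u\|\le C_m\sup_{0<y\le m2^{-j}}\|\nabla^m_{i,y}u\| .
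\end{equation}
Consequently, for a constant $C_s$ depending only on $s$, and for all $j\ge0$,
\begin{equation}\label{eq:bias2}
\|T^M_{j,i}u-u\|_{r_i}\le C_s|u|_{s,r}\,2^{-js_i},
\end{equation}
both for $M=\max(1,j-1)$ and for $M=\min\{m,\max(1,j-1)\}$.
\end{proposition}

\section{Statistical procedure}\label{sec:proc}

\subsection{Family of estimators and noise majorant}

Assume $n\ge16$. Let $J=\lceil(\log n)^2\rceil$ and
$\cJ=\{j\in\N^d:|j|\le J\}$. For $j\in\cJ$ let $R_j(x)$ be the cell of the grid
$j$ that contains $x$, and put
\[
H_j=\frac1{nV_j}\sum_{i=1}^n\I_{R_j(X_i)},\qquad
\tilde\zeta_j=\frac1{nV_j}\sum_{i=1}^{2\lfloor n/2\rfloor}(-1)^i\I_{R_j(X_i)},
\qquad \hat f_j=T_jH_j .
\]
Here $H_j$ is the histogram, and $\tilde\zeta_j$ is an observable substitute for
its noise $\zeta_j=H_j-E_jf$. By Lemma~\ref{lem:op},
$\hat f_j=T_jf+T_j\zeta_j$.

The \emph{levels} are $\mu_k=2^{-k}$ for $0\le k<K$ and $\mu_K=0$, where $K=J^2$.
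With $\ell(x)=\log(e/x)$, let
\[
a_j=\begin{cases}
18q\,\ell(V_j)&\text{if }nV_j\ge(\log n)^{-3},\\[2pt]
18q\,\ell(V_j)/\log\bigl(1/(nV_j)\bigr)&\text{otherwise.}
\end{cases}
\]
Note that $18q\le a_j\le18q\,\ell(V_j)$. The majorant of the noise at level $k$ is
\[
\hat M_k(j)=c_1\Biggl(\nr{\tilde\zeta_j}{\mu_k}
+\sqrt{\frac{a_j\nr{H_j}{\mu_k}}{n(\mu_k\vee V_j)}}+\frac{a_j}{nV_j}\Biggr),
\]
where $c_1\ge1$ is the numerical constant of Lemma~\ref{lem:conc}.

\subsection{Selection rule at one level}

Let $j\wedge l$ denote the coordinatewise minimum. For $0\le k\le K$ put
\[
\hat B_k(j)=\max_{l\in\cJ}\Bigl\{\nr{\hat f_l-\hat f_{j\wedge l}}{\mu_k}
-2\Lambda\hat M_k(l)\Bigr\}_+ .
\]
Let $\hat\jmath_k$ minimize $\hat B_k(j)+2\Lambda\hat M_k(j)$ over $j\in\cJ$,
ties being broken in a fixed order. We set $\tilde f_k=\hat f_{\hat\jmath_k}$.

\subsection{Merging the levels}

The sequence
\[
\hat D_l=\max_{0\le k\le k'\le l}\nr{\tilde f_k-\tilde f_{k'}}{\mu_k},
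\qquad 0\le l\le K,
\]
is nondecreasing. We cut the levels into blocks on which it at most doubles.
Start from $e_0=-1$ and, as long as $e_{b-1}<K$, define
\[
\tau_b=\hat D_{e_{b-1}+1},\qquad e_b=\max\{l\le K:\hat D_l\le2\tau_b\}.
\]
This gives $0\le e_1<\dots<e_P=K$, with $\tau_{b+1}>2\tau_b$. For $1\le b<P$ let
$U_b=\tilde f_{e_{b+1}}-\tilde f_{e_b}$ and $\eta_b=\nr{U_b}{\mu_{e_b}}$. The
final estimator is
\begin{equation}\label{eq:final}
\hat f=\tilde f_{e_1}+\sum_{b=1}^{P-1}\operatorname{sign}(U_b)\,(|U_b|-\eta_b)_+ .
\end{equation}
It depends only on the sample and on $q$. We have made no attempt to optimize the
numerical constants.

\section{Results}\label{sec:results}

Our first result is an oracle inequality for the whole distribution function of
the error. It involves the bias term and the excess of the noise over its
majorant,
\[
\cB_k(j)=\sum_{i=1}^d\sup_{l\ge j_i}\nr{T_{l,i}f-f}{\mu_k},\qquad
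Y_k(j)=\bigl(\nr{\zeta_j}{\mu_k}-\hat M_k(j)\bigr)_+,\qquad
Y_k=\max_{j\in\cJ}Y_k(j).
\]

\begin{theorem}\label{thm:oracle}
Let $f$ be any density on $\Delta_d$ and put
$\eps_k=\min_{j\in\cJ}\{\cB_k(j)+\hat M_k(j)\}+Y_k$. For every sample and every
$0\le l\le K$,
\[
\Bigl|\Bigl\{x:\ |\hat f(x)-f(x)|>65\Lambda\max_{k\le l}\eps_k\Bigr\}\Bigr|
\le3\mu_l .
\]
\end{theorem}

To state the rates, define
\[
\alpha=\sum_{i=1}^d\frac1{s_i},\qquad \beta=\sum_{i=1}^d\frac1{s_ir_i},\qquad
g=\min\Bigl\{\frac{\beta-1}{\alpha},\frac1{r_0}\Bigr\},\qquad
\gamma=g_+,\qquad \theta_0=\frac{\beta+\gamma}{2+\alpha},
\]
and
\[
\kappa=\begin{cases}0&\text{if }g>0,\\2&\text{if }g=0\text{ and }r_0<\infty,\\
1&\text{otherwise,}\end{cases}
\qquad\qquad
\rho=\kappa+\gamma\,\I_{\{\gamma<1/r_0\}}+\sum_{1\le i\le d:\ r_i\ne p}\frac1{s_ir_i}.
\]
The class is bounded in $\LL_\infty$ when $\kappa=1$. Its members may have
logarithmic peaks when $\kappa=2$, and power peaks when $\kappa=0$; see
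\eqref{eq:env} below. Since $\beta\le\alpha$, we have $\gamma<1$ and
$\theta_0<1$. Since $\beta-\alpha g\ge1$, we also have
\begin{equation}\label{eq:theta}
(2+\alpha)(\theta_0-g)\ge1-\gamma>0 .
\end{equation}
Finally, let
\[
\varphi_n=\begin{cases}
n^{-\frac1{2+\alpha}}&\text{if }\theta_0<1/p\quad\text{(dense zone)},\\[6pt]
\Bigl(\dfrac{(\log n)^\rho}{n}\Bigr)^{\frac1{2+\alpha}}
&\text{if }\theta_0=1/p\text{ and }p<\infty\quad\text{(critical zone)},\\[10pt]
\Bigl(\dfrac{(\log n)^\kappa}{n}\Bigr)^{\frac{1/p-g}{(2+\alpha)(\theta_0-g)}}
&\text{otherwise}\quad\text{(sparse zone)}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Fix $1\le q<\infty$ and let $\hat f$ be given by \eqref{eq:final}. Let
$1\le p\le\infty$ and let $\cN=\cN(s,r,L)$ be any of the classes above. If
$g<1/p$, then
\[
\limsup_{n\to\infty}\varphi_n^{-1}\sup_{f\in\cN}\Rn(\hat f,f)<\infty
\qquad\text{and}\qquad
\liminf_{n\to\infty}\varphi_n^{-1}\inf_{\tilde f}\sup_{f\in\cN}\Rn(\tilde f,f)>0,
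\]
where $\tilde f$ ranges over all estimators. If $g\ge1/p$, then
$\liminf_n\inf_{\tilde f}\sup_{f\in\cN}\Rn(\tilde f,f)>0$.
\end{theorem}

\begin{remark}
If $r_0=\dots=r_d=p<\infty$, then $p(\beta+\gamma)<\alpha+1$. We are then in the
dense zone, and $\varphi_n=n^{-\bar s/(2\bar s+1)}$. The densities in an
anisotropic Sobolev--Slobodetskii ball of \citet{BEK} belong to such a class.
Indeed, their seminorm dominates
$\sup_yy^{-s_i}\|\nabla^m_{i,y}f\|_p$ up to a constant, and \eqref{eq:bias} with a
fixed $j$ then bounds $\|f\|_p$. So the upper bound in their Theorem~2 holds for
$\hat f$ and for every $s\in(0,\infty)^d$.
\end{remark}

\begin{remark}
Suppose that $r_0=\infty$ and $p<\infty$. In the sparse zone we recover the known
exponents, namely $(1-\beta+\alpha/p)/(2-2\beta+\alpha)$ for $\beta<1$ and
$1/(p\beta)$ for $\beta\ge1$. In the dense zone the upper bound of \citet{GL14}
and \citet{LW} is $(\log n/n)^{1/(2+\alpha)}$, and Theorem~\ref{thm:main} removes
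the logarithm. In the critical zone their upper bound corresponds to
$\rho=1+\beta$; it contains the extra factor $(\log n)^{1/p}$ already met by
\citet{LMS}. The lower bound recalled in \citet{LW}, and conjectured there to be
sharp on $\R^d$, corresponds to $\rho=1$. On the cube the true value is
\[
\rho=1+\beta-\sum_{i:\,r_i=p}\frac1{s_ip}\ \ge\ 1+\frac2p .
\]
So the order of that lower bound is never attained in the critical zone, and the
order of the upper bound is the right one exactly when no $r_i$ equals $p$.
\end{remark}

\begin{remark}
For unbounded classes the elbow moves from $p\beta=2+\alpha$ to
$p(\beta+\gamma)=2+\alpha$, and the sparse rate has no logarithm when $g>0$. In
the limiting case $\beta=1$, $r_0<\infty$, the sparse rate is
$((\log n)^2/n)^{1/p}$. Assuming that $f$ is bounded improves it to
$(\log n/n)^{1/p}$.
\end{remark}

\section{Proofs}\label{sec:proofs}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on
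$d,p,q,s,r,L$ and on fixed auxiliary parameters, such as the order of a moment.
The letter $c$ denotes positive constants of the same kind, and $n$ is large
enough in terms of these parameters. We write $\E_t[Z]=(\E|Z|^t)^{1/t}$. For a
dyadic rectangle $R$, $N_R$ is the number of observations in $R$ and
$\bar N_R=n\int_Rf$. When $j$ and $k$ are fixed we abbreviate $V=V_j$, $a=a_j$,
$\mu=\mu_k$ and $\bmu=\mu\vee V$.

We first state the auxiliary results. The first is a form of the embedding
theorem of \citet{Nik}, which we prove because we need it on the cube and in the
norms $\nr\cdot\mu$.

\begin{proposition}\label{prop:emb}
Every $f\in\cN$ satisfies, for $0<x\le1$,
\begin{equation}\label{eq:env}
\nr fx\lesssim x^{-\gamma}\quad\text{if }\kappa\ne2,\qquad
\nr fx\lesssim\ell(x)\quad\text{if }\kappa=2 .
\end{equation}
If $g<1/r_0$, then for $0\le k\le k'\le\infty$ and $0<y\le1/(2m)$,
\begin{equation}\label{eq:emb}
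\nr{\nabla^m_{i,y}f}{2^{-k'}}\lesssim y^{s_i}2^{k/r_i}+\sum_{l=k}^{k'}2^{gl}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:maj}
Let $f\in\cN$, $j\in\cJ$, $k<K$ and $t\ge1$. If $\gamma=0$, then
\[
\E_t[\hat M_k(j)]\lesssim\sqrt{\frac{\ell(\mu)^\kappa}{nV}}+\frac{\ell(V)}{nV}.
\]
If $\gamma>0$, then, with $\Phi(\mu)=\sup_{\mu\le x\le1}(x/\mu)^{\gamma/2}\nr fx$,
\[
\E_t[\hat M_k(j)]\lesssim
\sqrt{\Bigl(1+a\min\Bigl\{1,\frac V\mu\Bigr\}\Bigr)\frac{\Phi(\mu)}{nV}}
+\frac a{nV}.
\]
\end{proposition}

\begin{proposition}\label{prop:excess}
If $f\in\cN$ and $g<1/p$, then
$\sum_{k=0}^K\mu_k^{1/p}\,\E_q[Y_k]\lesssim\varphi_n$, with the convention
$0^0=1$.
\end{proposition}

\begin{lemma}\label{lem:conc}
There is a numerical constant $c_1\ge1$ such that the following holds for every
density $f$, all $j$ and $k$, and every $t\ge1$.
\begin{itemize}
\item[(i)] $\PP(Y_k(j)>0)\le3e^{-a}$. Moreover, $Y_k(j)=0$ if $N_R\le a$ and
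$\bar N_R\le a$ for all cells $R$ of the grid $j$.
\item[(ii)] $\E_t[Y_k(j)]\lesssim\sigma(\bmu)$, where
$\sigma(x)=\sqrt{\nr fx/(nx)}+1/(nx)$.
\item[(iii)] $\E_t[\hat M_k(j)]\lesssim\E\nr{\zeta_j}{\mu}
+\sqrt{a\nr f\bmu/(n\bmu)}+a/(nV)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:count}
Suppose that $\nr fx\lesssim x^{-\gamma}$ with $0<\gamma<1$, and let
$b>2/\gamma$. Then $\sum_R\bar N_R^{\,b}\lesssim(nV^{1-\gamma})^b$, where $R$
runs over the dyadic rectangles of volume $V$, of all shapes.
\end{lemma}

The last two lemmas serve for the lower bounds.

\begin{lemma}\label{lem:bumps}
Fix $i$ and a finite set $\cK\subset\N$. For $k\in\cK$ let $u_k$ be a smooth
function supported in a set of measure $\lesssim2^{-k}$, with
$\|u_k\|_\infty\lesssim A_k$ and
$\|\partial_i^mu_k\|_\infty\lesssim A_kh_k^{-m}$. Then
$\|\nabla^m_{i,y}\sum_ku_k\|_{r_i}\lesssim y^{s_i}$ for all $y>0$ in each of the
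following cases.
\begin{itemize}
\item[(a)] $A_k2^{-k/r_i}\lesssim h_k^{s_i}$, and either $\cK$ is a singleton or
$h_k$ is a geometric sequence with a fixed ratio different from $1$.
\item[(b)] $h_k=h$ for all $k$, $r_i<\infty$, the supports are disjoint, and
$\sum_kA_k^{r_i}2^{-k}\lesssim h^{s_ir_i}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:fano}
Let $f_0$ be a density. For each $b$ in a finite set, let
$\psi_{b,1},\dots,\psi_{b,W_b}$, with $W_b\ge4$, be translates of one bounded
function of integral zero. Assume that all the $\psi_{b,w}$ have disjoint
supports in $\Delta_d$, that $|\psi_{b,w}|\le f_0$, and that
$n\int\psi_{b,w}^2/f_0\le\frac14\log W_b$. Put
$f_\vartheta=f_0+\sum_b\psi_{b,\vartheta_b}$. Then every estimator satisfies
\[
\max_\vartheta R_n^{(p,1)}(\tilde f,f_\vartheta)
\ge\frac18\Bigl\|\sum_b\psi_{b,1}\Bigr\|_p .
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:bias}}

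We display only the $i$th variable and write $T=T^M_{j,i}$ and $h=2^{-j}$. By
symmetry it is enough to work on $[0,1/2]$, where $Tu$ depends only on the values
of $u$ on $[0,3/4]$. Since $m^2h\le1/4$, the Steklov mean
\[
v(x)=\sum_{\nu=1}^m(-1)^{\nu+1}\binom m\nu\int_{[0,1]^m}
u\bigl(x+\nu h(y_1+\dots+y_m)\bigr)\,dy
\]
is defined on $[0,3/4]$. There it satisfies
\[
u-v=(-1)^m\int_{[0,1]^m}\nabla^m_{i,h(y_1+\dots+y_m)}u\,dy,\qquad
v^{(m)}=\sum_{\nu=1}^m(-1)^{\nu+1}\binom m\nu(\nu h)^{-m}\nabla^m_{i,\nu h}u .
\]
So the norms of $u-v$ and $h^mv^{(m)}$ are bounded by a multiple of the supremum
in \eqref{eq:bias}. By Lemma~\ref{lem:op}, so is the norm of $T(u-v)$.

It remains to bound $Tv-v$. On a dyadic interval $[x_0,x_0+h]$, let $A_lw$ be the
average of a function $w$ on $[x_0,x_0+2^lh]$. On this window, $v$ differs from
its Taylor polynomial of degree $m-1$ at $x_0$ by at most
$(2^lh)^mA_l|v^{(m)}|$. The operator $T$ reproduces that polynomial. Formula
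\eqref{eq:weights}, in the proof of Lemma~\ref{lem:op}, therefore gives
\[
|Tv-v|\le351\,h^m\sum_{l<M}2^{lm-l(l+1)/2}A_l|v^{(m)}| .
\]
The same proof shows that each $A_l$ has norm at most $2$. This proves
\eqref{eq:bias}, and hence \eqref{eq:bias2} for $j\ge2m+2$. For smaller $j$,
\eqref{eq:bias2} follows from Lemma~\ref{lem:op} and
$\|u\|_{r_i}\le|u|_{s,r}$. \qed

\subsection{Proof of Proposition~\ref{prop:emb}}

If $g=1/r_0$, then \eqref{eq:env} follows from \eqref{eq:basic}. Assume now that
$g<1/r_0$, so that $\beta-\alpha g=1$. We claim that every $u$ with
$|u|_{s,r}\lesssim1$ satisfies
\begin{equation}\label{eq:emb2}
\nr u{2^{-k'}}\lesssim\nr u{2^{-k}}+\sum_{l=k}^{k'}2^{gl},\qquad k\le k'.
\end{equation}
Let $j_i(l)=\lceil l(1/r_i-g)/s_i\rceil$. This is nondecreasing in $l$, and
$l\le|j(l)|\le l+d$. Put $u_l=\prod_iT^{M_i}_{j_i(l),i}u$ with
$M_i=\min\{m,\max(1,j_i(l)-1)\}$. Telescoping over the directions and using
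\eqref{eq:basic} and \eqref{eq:bias2}, we get
\[
\nr{u_l-u}{2^{-l}}\lesssim\sum_i2^{l/r_i}2^{-j_i(l)s_i}\lesssim2^{gl}.
\]
On each cell of the grid $j(l+1)$, the function $u_{l+1}-u_l$ is a polynomial of
degree less than $m$ in each variable. These cells have volume $\asymp2^{-l}$.
Since all norms on such polynomials are equivalent,
\[
\|u_{l+1}-u_l\|_\infty\lesssim\nr{u_{l+1}-u_l}{2^{-l}}\lesssim2^{gl}.
\]
In the same way $\|u_k\|_\infty\lesssim\nr{u_k}{2^{-k}}\lesssim\nr u{2^{-k}}$.
Writing $u=u_k+\sum_{k\le l<k'}(u_{l+1}-u_l)+(u-u_{k'})$ gives \eqref{eq:emb2}
for finite $k'$. The case $k'=\infty$ follows by passing to the limit.

With $u=f$ and $k=0$, \eqref{eq:emb2} gives \eqref{eq:env}. Next take
$u=\nabla^m_{i,y}f$ on the box $\{x_i\le1-my\}$, and rescale this box onto
$\Delta_d$. The scale factor lies in $[1,2]$ and differences commute, so the
rescaled function satisfies $|u|_{s,r}\lesssim1$. By \eqref{eq:basic} we also
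have $\nr u{2^{-k}}\lesssim y^{s_i}2^{k/r_i}$. This gives \eqref{eq:emb}. \qed

\subsection{Proof of Proposition~\ref{prop:maj}}

In view of Lemma~\ref{lem:conc}(iii), we need to bound $\E\nr{\zeta_j}\mu$. Order
the cells $R_1,R_2,\dots$ by decreasing expected count. Write
$\bar N_i=\bar N_{R_i}$ and $\xi_i=|N_{R_i}-\bar N_i|$. Then
$\bar N_i\le nV\nr f{iV}$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\E_z[\xi_i]\le C\bigl(\sqrt{z\bar N_i}+z\bigr),\qquad z\ge2,
\end{equation}
with $C$ numerical. The quantity $nV\nr{\zeta_j}\mu$ is the mean of the
$\nu=\bmu/V$ largest $\xi_i$. The first $\nu$ cells contribute at most
$\nu^{-1}\sum_{i\le\nu}\bar N_i^{1/2}\le(nV\nr f\bmu)^{1/2}$ in expectation. For
the others we use H\"older's inequality. Thus, for any $w\ge0$ and $z\ge2$,
\begin{equation}\label{eq:topmean}
nV\,\E\nr{\zeta_j}\mu\le\sqrt{nV\nr f\bmu}+w
+\Bigl(\frac1\nu\sum_{i>\nu}\E(\xi_i-w)_+^z\Bigr)^{1/z}.
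\end{equation}

Let $\gamma=0$. Take $w=0$ and $z=1+\ell(\bmu)$. There are $\nu/\bmu$ cells in
all, and $\bmu^{-1/z}\le e$. By \eqref{eq:bern}, the right side of
\eqref{eq:topmean} is $\lesssim\sqrt{nV\nr f\bmu\,\ell(\bmu)}+\ell(\bmu)$. Since
$x\ell(x)$ increases on $(0,1]$, we have
$a/\bmu\lesssim\ell(V)/\bmu\le\ell(\bmu)/V$. By \eqref{eq:env},
$\nr f\bmu\,\ell(\bmu)\lesssim\ell(\mu)^\kappa$. The first assertion follows.

Let $\gamma>0$. Take $w=z=\lceil8/\gamma\rceil$. Then
$\E(\xi_i-z)_+^z\lesssim\bar N_i^{z/2}$. For $\bar N_i\ge1$ this follows from
\eqref{eq:bern}. For $\bar N_i<1$ the expectation is at most
$\sum_{l>z}l^z\bar N_i^{\,l}/l!\lesssim\bar N_i^{\,z}$. For $i>\nu$ we have
$\bar N_i\le nV\Phi(\bmu)(\nu/i)^{\gamma/2}$, and
$\sum_{i>\nu}(\nu/i)^2\le\nu$. So the right side of \eqref{eq:topmean} is
$\lesssim\sqrt{nV\Phi(\bmu)}+1$. Since $\nr f\bmu\le\Phi(\bmu)\le\Phi(\mu)$, the
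second assertion follows. \qed

\subsection{Proof of Proposition~\ref{prop:excess}}

Let $\pi_j=\max_k\PP(Y_k(j)>0)$. By Lemma~\ref{lem:conc}(ii) and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\E\,Y_k(j)^t\lesssim\sigma(\bmu)^t\,\pi_j^{1/2}.
\end{equation}
We also use the bound $\PP(N_R>a)\le\bar N_R^{\,a}$, valid when $\bar N_R\le1$.
We split $\cJ$ into three parts.

\paragraph{First two parts.}
If $nV\ge(\log n)^{-3}$, then $\pi_j\le3V^{18q}$ by Lemma~\ref{lem:conc}(i).
Suppose next that $nV<(\log n)^{-3}$ and $\nr fV\le(nV)^{-1/2}$. Then every cell
has $\bar N_R\le(nV)^{1/2}\le1$, and the same lemma gives
\[
\pi_j\le V^{-1}(nV)^{a/2}\le V^{9q-1}.
\]
In both cases $\pi_j\lesssim V^{4q}$. Since $\nr f\bmu\le1/\bmu$, we have
$\sigma(\bmu)\le2n^{-1/2}/V$. Hence \eqref{eq:CS} gives
$\E_q[Y_k(j)]\lesssim n^{-1/2}V_j$. As $\sum_jV_j\le2^d$, these indices
contribute $\lesssim Kn^{-1/2}$ in total. This is $\lesssim\varphi_n$, because
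$\varphi_n\ge n^{-1/(2+\alpha)}$ in all zones.

\paragraph{Third part.}
The remaining indices satisfy $nV<(\log n)^{-3}$ and $\nr fV>(nV)^{-1/2}$. If
$\gamma=0$ there are none, because \eqref{eq:env} gives
$\nr fV\lesssim\log n+\ell(nV)$. So assume $\gamma>0$. Then $p<\infty$ and
$\gamma<1/p$. By \eqref{eq:env}, $\log(1/(nV))\le3\gamma\ell(V)$, so that
$a\ge2b$ with $b=3q/\gamma$. By Lemma~\ref{lem:conc}(i),
$\pi_j\le2\sum_R\bar N_R^{2b}$, and hence
$\pi_j^{1/2}\lesssim\sum_R\bar N_R^{\,b}$, the sums running over the grid $j$.

Put $v=n^{-1/(1-\gamma)}$. Let $Y_{k,V}$ be the maximum of $Y_k(j)$ over the
remaining indices with $V_j=V$. By \eqref{eq:CS} and Lemma~\ref{lem:count}, for
each fixed $t\ge q$,
\[
\E_q[Y_{k,V}]\lesssim\sigma(\mu_k\vee V)\,(V/v)^{(1-\gamma)b/t}.
\]
Fix $\delta>0$. Take $t=q$ when $V<v$, and $t$ large when $V\ge v$. We obtain
$\E_q[Y_{k,V}]\lesssim\sigma(\mu_k\vee V)\,w(V)$, where
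\[
w(V)=(V/v)^{1-\gamma}\quad\text{for }V<v,\qquad
w(V)=(V/v)^\delta\quad\text{for }V\ge v .
\]
Group the pairs $(k,V)$ according to the dyadic number $x=\mu_k\vee V$. The sums
of $\mu_k^{1/p}$ over $\mu_k\le x$ and of $w(V)$ over $V\le x$ are geometric.
Moreover, \eqref{eq:env} gives
$\sigma(x)\lesssim(nx)^{-1}(1+(x/v)^{(1-\gamma)/2})$. Therefore
\begin{align*}
\sum_{k,V}\mu_k^{1/p}\E_q[Y_{k,V}]
&\lesssim\sum_xx^{1/p}\sigma(x)w(x)\\
&\lesssim v^{1/p-\gamma}\Bigl(\sum_{x<v}(x/v)^{1/p-\gamma}
+\sum_{v\le x\le1}(x/v)^{1/p-(1+\gamma)/2+\delta}\Bigr).
\end{align*}
If $1/p<(1+\gamma)/2$ and $\delta$ is small, this is $\lesssim v^{1/p-\gamma}$.
Otherwise it is $\lesssim v^{1/p-\gamma}+n^{-1/2}v^{-\delta}$, and the last term
is at most $n^{-1/(2+\alpha)}$ for small $\delta$. Finally, \eqref{eq:theta}
gives
\[
\frac{1/p-\gamma}{1-\gamma}\ge\frac{1/p-\gamma}{(2+\alpha)(\theta_0-\gamma)} .
\]
The right side is the exponent of the sparse zone, and it is at least
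$1/(2+\alpha)$ in the other two zones. Hence $v^{1/p-\gamma}\le\varphi_n$. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

\paragraph{One level.}
Fix $k$ and $j$, write $\|\cdot\|$ for $\nr\cdot{\mu_k}$, and drop the index $k$.
For $l\in\cJ$ we have $\zeta_{j\wedge l}=E_{j\wedge l}\zeta_l$, so
$\|\zeta_{j\wedge l}\|\le\|\zeta_l\|\le\hat M(l)+Y$. Telescoping over the
directions in which $l_i>j_i$ gives
$\|T_lf-T_{j\wedge l}f\|\le2\Lambda\cB(j)$. Hence
$\hat B(j)\le2\Lambda(\cB(j)+Y)$. Similarly,
$\|\hat f_j-f\|\le\Lambda(\cB(j)+\hat M(j)+Y)$. By the definition of
$\hat\jmath$,
\begin{align*}
\|\hat f_{\hat\jmath}-\hat f_j\|
&\le\|\hat f_{\hat\jmath}-\hat f_{j\wedge\hat\jmath}\|
+\|\hat f_j-\hat f_{j\wedge\hat\jmath}\|\\
&\le\hat B(j)+2\Lambda\hat M(\hat\jmath)+\hat B(\hat\jmath)+2\Lambda\hat M(j)
\le2\hat B(j)+4\Lambda\hat M(j).
\end{align*}
Since $j$ is arbitrary,
\begin{equation}\label{eq:level}
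\nr{\tilde f_k-f}{\mu_k}\le5\Lambda\eps_k .
\end{equation}

\paragraph{All levels.}
Fix $l$ and put $\eps=5\Lambda\max_{k\le l}\eps_k$. By \eqref{eq:level} and the
monotonicity in \eqref{eq:basic}, $\hat D_l\le2\eps$. Let $b$ be such that
$e_{b-1}<l\le e_b$, so that $\tau_b\le\hat D_l$. Write $S_{b'}$ for the term of
index $b'$ in the sum \eqref{eq:final}. Then
\begin{equation}\label{eq:split}
\hat f-\tilde f_{e_b}=\sum_{b'\ge b}S_{b'}-\sum_{b'<b}(U_{b'}-S_{b'}).
\end{equation}
By \eqref{eq:basic}, the first sum vanishes outside a set of measure at most
$\sum_{b'\ge b}\mu_{e_{b'}}\le2\mu_l$. Since
$\eta_{b'}\le\hat D_{e_{b'+1}}\le2\tau_{b'+1}$, the second sum is bounded
everywhere by
\[
\sum_{b'<b}\eta_{b'}\le2\sum_{b'\le b}\tau_{b'}\le4\tau_b\le8\eps .
\]
Finally,
$\nr{\tilde f_{e_b}-f}{\mu_l}\le\hat D_{e_b}+\eps\le2\tau_b+\eps\le5\eps$. So
$|\tilde f_{e_b}-f|\le5\eps$ outside a set of measure $\mu_l$. Altogether,
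$|\hat f-f|\le13\eps$ outside a set of measure $3\mu_l$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Calibration}

The same amplitudes and bandwidths serve for both bounds. Define $\lambda_0$ and
$\theta$ as follows.
\begin{itemize}
\item Dense zone: $\lambda_0=\varphi_n$. If $\gamma>0$, let $\theta=\theta_0$. If
$\gamma=0$, fix any $\theta\in(\theta_0,1/p)$.
\item Critical zone: $\lambda_0=\varphi_n(\log n)^{-1/p}$ and
$\theta=\theta_0=1/p$.
\item Sparse zone: $\lambda_0=((\log n)^\kappa/n)^{1/(2+\alpha)}$ and
$\theta=\theta_0$.
\end{itemize}
By \eqref{eq:theta}, $\theta>g$. Put $\mu_*=\lambda_0^{1/(\theta-g)}$ and
$k_*=\lfloor\log_2(1/\mu_*)\rfloor$, so that $k_*\asymp\log n$. For
$0\le k\le k_*$ let
\[
\lambda_k=\lambda_0\mu_k^{-\theta},\qquad
x_k=\lambda_k\mu_k^g=(\mu_*/\mu_k)^{\theta-g}\le1 .
\]
Then $\lambda_{k_*}\asymp\mu_*^{-g}$. In the sparse zone,
$\varphi_n=\mu_*^{1/p-g}$. In all zones, when $p<\infty$,
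\begin{equation}\label{eq:sumlam}
\sum_{k\le k_*}\mu_k\lambda_k^p\asymp\varphi_n^p .
\end{equation}

Let $I=\{i\ge1:r_i=p\}$ in the critical zone, and $I=\emptyset$ otherwise. Define
\begin{equation}\label{eq:h}
h_i(k)^{s_i}=\lambda_k\mu_k^{1/r_i}\quad(i\notin I),\qquad
h_i(k)^{s_i}=\varphi_n\quad(i\in I).
\end{equation}
Since $g\le1/r_i$, we have $h_i(k)\le1$. With
$\varpi=(\log n)^{\sum_{i\in I}1/(s_ip)}$, the volume $V(k)=\prod_ih_i(k)$
satisfies
\begin{equation}\label{eq:V}
V(k)=\varpi\lambda_k^\alpha\mu_k^\beta=\varpi x_k^\alpha\mu_k^{\beta-\alpha g}.
\end{equation}
Recall that $\beta-\alpha g\ge1$, with equality if $g<1/r_0$. Put
$\chi=(\log n)^{-\gamma}$ if we are in the critical zone and $\gamma=1/r_0$, and
$\chi=1$ otherwise. From \eqref{eq:V} and the definition of $\rho$ we obtain
\begin{equation}\label{eq:snr}
nV(k)\lambda_k^2=\begin{cases}
\mu_k^{-\gamma-(2+\alpha)(\theta-\theta_0)}&\text{in the dense zone},\\
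\chi\,(\log n)^\kappa\mu_k^{-\gamma}&\text{in the other two zones}.
\end{cases}
\end{equation}

\subsubsection*{Upper bound}

Let $g<1/p$ and $f\in\cN$. For $k\le k_*$ choose $j(k)$ with
$h_i(k)/2<2^{-j_i(k)}\le h_i(k)$. Then $|j(k)|\lesssim\log n$, so $j(k)\in\cJ$.
For $k>k_*$ put $j(k)=0$ if $g=1/r_0$, and $j(k)=j(k_*)$ otherwise. We abbreviate
$\cB_k=\cB_k(j(k))$, $\hat M_k=\hat M_k(j(k))$ and $a_k=a_{j(k)}$. In Steps 1 to
4 we assume $p<\infty$ and put $t=p\vee q$.

\paragraph{Step 1: reduction.}
By Theorem~\ref{thm:oracle}, $(\hat f-f)^*(3\mu_l)\lesssim\max_{k\le l}\eps_k$.
We also have
$\sum_{l<K}\mu_l\max_{k\le l}\eps_k^p\le2\sum_{k<K}\mu_k\eps_k^p$. Hence
\[
\|\hat f-f\|_p^p\lesssim\sum_{k<K}\mu_k\eps_k^p
+\int_0^{3\mu_{K-1}}(\hat f-f)^*(x)^p\,dx .
\]
Formula \eqref{eq:split} with $b=P$ shows that
$\|\hat f\|_\infty\le9\Lambda2^J$. By \eqref{eq:env},
$f^*(x)\lesssim x^{-\gamma'}$ for some $\gamma'<1/p$. Since $K=J^2$, the last
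integral is $\lesssim n^{-p}$. By Minkowski's inequality and
Proposition~\ref{prop:excess}, it remains to prove that
\begin{equation}\label{eq:goal}
\sum_{k<K}\mu_k\bigl(\cB_k+\E_t[\hat M_k]\bigr)^p\lesssim\varphi_n^p .
\end{equation}

\paragraph{Step 2: bias for $k\le k_*$.}
By \eqref{eq:basic}, \eqref{eq:bias2} and \eqref{eq:h}, a direction $i\notin I$
contributes $\lesssim\lambda_k$ to $\cB_k$, and we use \eqref{eq:sumlam}. If
$i\in I$, then $p=1/\theta_0>1$ and $j_i=j_i(k)$ does not depend on $k$. Bounding
the supremum by a sum and applying \eqref{eq:hardy}, we get
\[
\Bigl(\sum_{k\le k_*}\mu_k\sup_{l\ge j_i}\nr{T_{l,i}f-f}{\mu_k}^p\Bigr)^{1/p}
\lesssim\sum_{l\ge j_i}\|T_{l,i}f-f\|_p\lesssim2^{-j_is_i}\le\varphi_n .
\]

\paragraph{Step 3: noise for $k\le k_*$.}
Suppose first that $\gamma=0$. By \eqref{eq:snr},
$nV(k)\lambda_k^2\gtrsim\ell(\mu_k)^\kappa$. Proposition~\ref{prop:maj} gives
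\[
\E_t[\hat M_k]\lesssim\lambda_k+\lambda_k^2\,\frac{\log n}{\ell(\mu_k)}
\lesssim\lambda_k .
\]
The last inequality holds because $\lambda_k\le x_k\le n^{-c}$ for $k\le k_*/2$,
while $\lambda_k\le1$ and $\ell(\mu_k)\asymp\log n$ for $k>k_*/2$.

Suppose now that $\gamma>0$, so that $g=\gamma$ and
$nV(k)=\chi\mu_k^{-\gamma}\lambda_k^{-2}=\chi\mu_k^\gamma x_k^{-2}$. Fix
$\delta>0$ so small that $nV(k)\le n^{-c}$ for $(1-\delta)k_*\le k\le k_*$. For
these $k$ we have $a_k\lesssim1$. For smaller $k$ we have $a_k\lesssim\log n$,
$x_k\le n^{-c}$ and, by \eqref{eq:V}, $V(k)/\mu_k\le\varpi x_k^\alpha$. In both
ranges, therefore,
\[
a_k\min\{1,V(k)/\mu_k\}\lesssim1,\qquad a_kx_k^{1/2}\lesssim1 .
\]
With $z_k=\mu_k^\gamma\Phi(\mu_k)$, Proposition~\ref{prop:maj} now gives
\[
\E_t[\hat M_k]\lesssim\lambda_k\bigl(\sqrt{z_k/\chi}+\sqrt{x_k}/\chi\bigr).
\]
By \eqref{eq:env}, $z_k\lesssim1$. So the right side is $\lesssim\lambda_k$ when
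$\chi=1$, and \eqref{eq:sumlam} applies.

In the remaining case we are in the critical zone and $\gamma=1/r_0\in(0,1)$. We
have
\[
z_k\lesssim\sum_{k'\le k}2^{-(k-k')\gamma/2}\mu_{k'}^\gamma\nr f{\mu_{k'}} .
\]
Young's inequality and \eqref{eq:hardy} give
$\sum_kz_k^{1/\gamma}\lesssim\|f\|_{r_0}^{r_0}\lesssim1$. Here
$\mu_k\lambda_k^p=\varphi_n^p/\log n$, so
\[
\sum_{k\le k_*}\mu_k\E_t[\hat M_k]^p\lesssim\frac{\varphi_n^p}{\log n}
\sum_{k\le k_*}\Bigl\{\bigl(z_k^{1/\gamma}\log n\bigr)^{\gamma p/2}
+(\log n)^{\gamma p}x_k^{p/2}\Bigr\}\lesssim\varphi_n^p .
\]
For the first term we used Jensen's inequality, with $\gamma p/2<1$ and
$k_*\asymp\log n$. For the second we used $\gamma p<1$ and
$\sum_kx_k^{p/2}\lesssim1$.

\paragraph{Step 4: the levels $k>k_*$.}
Put $\lambda_*=\varphi_n\mu_*^{-1/p}$. By \eqref{eq:sumlam} and Step 3, the
quantities $\mu_*^{-g}$, $\lambda_{k_*}$ and $\E_t[\hat M_{k_*}]$ are all
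$\lesssim\lambda_*$. We claim that
\begin{equation}\label{eq:beyond}
\cB_k+\E_t[\hat M_k]\lesssim\lambda_*(k-k_*+1)2^{\gamma(k-k_*)},\qquad k_*<k<K .
\end{equation}
If $g=1/r_0$, then $j(k)=0$. Thus $\hat M_k\lesssim1$ and
$\cB_k\lesssim\nr f{\mu_k}\lesssim\mu_k^{-\gamma}$, which gives the claim.

If $g<1/r_0$, then \eqref{eq:V} gives $V(k_*)\gtrsim\mu_*$. The functions $H_j$
and $\tilde\zeta_j$ are constant on cells, so \eqref{eq:basic} yields
$\hat M_k\lesssim\hat M_{k_*}$ for all $k_*<k\le K$. Moreover $h_i(k_*)\to0$ for
every $i$, so \eqref{eq:bias} and \eqref{eq:emb} apply and give
\begin{equation}\label{eq:biasbeyond}
\cB_k\lesssim\sum_{i=1}^dh_i(k_*)^{s_i}\mu_*^{-1/r_i}+\sum_{l=k_*}^k2^{gl}.
\end{equation}
The first sum is $\lesssim\lambda_*$ by \eqref{eq:h}, and the claim follows.

Since $\gamma p<1$, \eqref{eq:beyond} shows that these levels contribute
$\lesssim\mu_*\lambda_*^p=\varphi_n^p$. This proves \eqref{eq:goal}.

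\paragraph{Step 5: the case $p=\infty$.}
Now $g<0$ and $\varphi_n=\mu_*^{-g}$. Let $j=j(k_*)$. Both $\cB_k(j)$ and
$\hat M_k(j)$ are nondecreasing in $k$. Theorem~\ref{thm:oracle} with $l=K$ gives
\[
\|\hat f-f\|_\infty\lesssim\cB_K(j)+\hat M_K(j)+\sum_{k\le K}Y_k .
\]
As in Steps 3 and 4,
$\E_q[\hat M_K(j)]\lesssim\E_q[\hat M_{k_*}(j)]\lesssim\lambda_{k_*}\asymp\varphi_n$.
The bound \eqref{eq:biasbeyond}, with the last sum extended to infinity, gives
$\cB_K(j)\lesssim\varphi_n$. Proposition~\ref{prop:excess} completes the proof of
the upper bound.

\subsubsection*{Lower bound}

It is enough to take $q=1$. If $g\ge1/p$, we are in the sparse zone by
\eqref{eq:theta}, and $\varphi_n=\mu_*^{1/p-g}\ge1$. So it suffices to prove the
lower bound $\varphi_n$ in all cases, without assuming $g<1/p$.

We use a set of levels $\cK$. It is $\{0\}$ in the dense zone and $\{k_*\}$ in
the sparse zone. In the critical zone it consists of the multiples of $d$ in
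$[\delta\log n,2\delta\log n]$, for a small fixed $\delta>0$. In all cases
\begin{equation}\label{eq:target}
\Bigl(\sum_{k\in\cK}\mu_k\lambda_k^p\Bigr)^{1/p}\asymp\varphi_n,
\end{equation}
the left side being read as $\lambda_{k_*}$ when $p=\infty$.

\paragraph{Step 1: a reference density.}
We construct a density $f_0\ge1/2$ with $|f_0|_{s,r}\le(1+L)/2$, together with
disjoint boxes $\Omega_k$, $k\in\cK$, and heights $G_k$ such that
$f_0\gtrsim G_k$ on $\Omega_k$.

In the dense zone, and whenever $\kappa=1$, take $f_0=1$ and $G_k=1$. Cut
$\Delta_d$ into $\#\cK$ equal slabs $\Omega_k$.

In the other cases $g=\gamma$. Put
\[
\omega_i=\frac{1/r_i-\gamma}{s_i(\beta-\alpha\gamma)},\qquad\text{so that}\qquad
\sum_i\omega_i=1,\qquad 0\le s_i\omega_i\le\frac1{r_i}-\gamma .
\]
For a smooth function $\Psi:\R^d\to[0,1]$ let
$\Psi_k(x)=\Psi(2^{k\omega_1}x_1,\dots,2^{k\omega_d}x_d)$. We define a function
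$G\ge0$ with $|G|_{s,r}\lesssim1$, and then set
$f_0=1+c_0(G-\int G)$ with $c_0>0$ small.

If $\kappa=2$, take $\Psi$ supported in $[-1,1]^d$ and equal to $1$ on
$[0,1/2]^d$. Let $k_0=\lfloor\frac12\min\cK\rfloor$ and
$G=\sum_{k=1}^{k_0}\Psi_k$. Here $s_i\omega_i=1/r_i>0$, so
Lemma~\ref{lem:bumps}(a) applies in every direction. Also
$\|G\|_{r_0}\le\sum_k2^{-k/r_0}\lesssim1$. On the box
$\prod_i[0,2^{-k_0\omega_i-1}]$ we have $G=k_0\asymp\log n$. Cut this box into
$\#\cK$ equal slabs $\Omega_k$ and put $G_k=\log n$.

If $\kappa=0$, take $\Psi$ supported in $(1/2,1)^d$ and equal to $1$ on
$[5/8,7/8]^d$. Let $G_k=\chi\mu_k^{-\gamma}$ and $G=\sum_{k\in\cK}G_k\Psi_k$. Let
$\Omega_k$ be the image of $[5/8,7/8]^d$ under the scaling, so that $\Psi_k=1$ on
$\Omega_k$ and $|\Omega_k|\asymp\mu_k$. The supports of the $\Psi_k$ are
disjoint, because some $\omega_i$ is at least $1/d$. The definition of $\chi$
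gives
\[
\|G\|_{r_0}^{r_0}\le\chi^{r_0}\sum_{k\in\cK}\mu_k^{1-\gamma r_0}\lesssim1 .
\]
If $\omega_i>0$, Lemma~\ref{lem:bumps}(a) applies with $h_k=2^{-k\omega_i}$. If
$\omega_i=0$, then $r_i=r_0=1/\gamma$, and Lemma~\ref{lem:bumps}(b) applies with
$h=1$ by the last display.

\paragraph{Step 2: compatibility of the scales.}
Put $W_k=4\lceil|\Omega_k|/\mu_k\rceil$. For $k\in\cK$ we claim that the $i$th
side of $\Omega_k$ is $\gtrsim h_i(k)$, and that
\begin{equation}\label{eq:compat}
V(k)\lesssim\mu_k\lesssim|\Omega_k|,\qquad \lambda_k\lesssim G_k,\qquad
nV(k)\lambda_k^2\lesssim G_k\log W_k .
\end{equation}
In the dense zone this is immediate. In the other zones, $\log W_k\asymp\log n$
if $\kappa\ge1$, and $W_k\asymp1$ if $\kappa=0$. In particular
$\mu_k\lesssim|\Omega_k|$, and
$G_k\log W_k\asymp\chi(\log n)^\kappa\mu_k^{-\gamma}$. So the last inequality
follows from \eqref{eq:snr}.

We check the remaining claims. In the sparse zone,
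$\lambda_{k_*}\asymp\mu_*^{-g}\lesssim G_{k_*}$, and $V(k_*)\lesssim\mu_*$ by
\eqref{eq:V}. Moreover $h_i(k_*)\asymp\mu_*^{(1/r_i-g)/s_i}$, which is at most
$1$, and at most $\mu_*^{\omega_i}$ when $\kappa\ne1$. In the critical zone,
$\lambda_k$ and all the $h_i(k)$ are at most $n^{-c}$, with $c$ independent of
$\delta$ for small $\delta$. On the other hand $G_k\ge1$, while $\mu_k$ and the
sides of $\Omega_k$ are at least $n^{-3\delta}$. So the claims hold if $\delta$
is small enough.

\paragraph{Step 3: the perturbations.}
For a small fixed $\eta>0$, place in $\Omega_k$ a maximal grid of cells with
sides $\eta h_i(k)$. Group them into disjoint blocks of $W_k$ cells, discarding
the remainder. By Step 2, the number of blocks is at least $1$ and is
$\asymp\mu_k/V(k)$. Fix a nonzero smooth function $\psi$ with support in
$(0,1)^d$ and integral zero. To the $w$th cell of a block $b$ of level $k$ attach
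$\psi_{b,w}$, the copy of $c'\lambda_k\psi$ rescaled onto that cell. By
\eqref{eq:compat}, the assumptions of Lemma~\ref{lem:fano} hold if $c'>0$ is
small enough.

It remains to check that $f_\vartheta\in\cN$. The level-$k$ part of
$f_\vartheta-f_0$ has one bump in each block, so its support has measure
$\asymp\mu_k$. For $i\notin I$, Lemma~\ref{lem:bumps}(a) applies by
\eqref{eq:h}. Indeed, in the critical zone $h_i(k)^{s_i}$ is geometric with ratio
$2^{1/p-1/r_i}\ne1$. For $i\in I$, Lemma~\ref{lem:bumps}(b) applies by
\eqref{eq:target}. Finally, $\|f_\vartheta-f_0\|_{r_0}\lesssim c'$. In the sparse
zone this holds because $\lambda_k\mu_k^{1/r_0}\le x_k\le1$, and in the other
zones because $\lambda_k\le1$ on $\cK$. Hence
$|f_\vartheta-f_0|_{s,r}\le(L-1)/2$ for small $c'$, and $f_\vartheta\in\cN$.

By \eqref{eq:target}, $\|\sum_b\psi_{b,1}\|_p\asymp\varphi_n$.
Lemma~\ref{lem:fano} completes the proof. \qed

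\subsection{Proof of Lemma~\ref{lem:op}}

The identity $T_j^M=T_j^ME_j$ holds because each window is a union of dyadic
intervals of length $h$. For the bound we may assume $j\ge1$. Consider
$[x_0,x_0+h]\subset[0,1/2]$ and let $A_lu$ be the average of $u$ on the $l$th
window. The primitive of $z\mapsto T_j^Mu(x_0+hz)$ that vanishes at $0$ has the
form $zQ(z)$, with $\deg Q<M$ and $Q(2^l)=A_lu$. Hence $Q=\sum_l(A_lu)L_l$, where
\[
L_l(z)=\prod_{0\le i<M,\ i\ne l}\frac{1-2^{-i}z}{1-2^{l-i}} .
\]
For complex $|z|\le2$, the product of the numerators has modulus at most
$\prod_{i\ge0}(1+2^{1-i})<14.4$. The product of the denominators has modulus at
least $2^{l(l+1)/2}\prod_{i\ge1}(1-2^{-i})^2>0.083\cdot2^{l(l+1)/2}$. Cauchy's
inequality on circles of radius $1$ gives, for $0\le z\le1$,
\begin{equation}\label{eq:weights}
T_j^Mu(x_0+hz)=\sum_{l<M}(zL_l(z))'\,A_lu,\qquad
|(zL_l(z))'|\le350\cdot2^{-l(l+1)/2}.
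\end{equation}
View $A_lu$ as a step function of $x$, defined by symmetry on $[1/2,1]$. Then
$A_l$ has norm $1$ on $\LL_\infty$. It has norm at most $2$ on $\LL_1$, because
almost every point lies in at most $2^l$ windows of index $l$ from each half.
Since $700\sum_l2^{-l(l+1)/2}<1200$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}

We use Talagrand's inequality in the two-sided form of \citet[Theorem~4]{Mas}.
Let $Z=\sup_\psi|\sum_i\psi(\xi_i)|$, where the $\xi_i$ are independent and
$\psi$ ranges over a finite class of centered functions bounded by $2$, with
$\sum_i\operatorname{Var}\psi(\xi_i)\le S$. Then, for a numerical constant $C$
and every $x>0$, each of the inequalities
\begin{equation}\label{eq:tal}
Z\le\tfrac32\E Z+C(\sqrt{Sx}+x),\qquad Z\ge\tfrac12\E Z-C(\sqrt{Sx}+x)
\end{equation}
holds with probability at least $1-e^{-x}$.

Put $\nu=\bmu/V$ and
\[
Z=n\bmu\nr{\zeta_j}\mu,\qquad \tilde Z=n\bmu\nr{\tilde\zeta_j}\mu,\qquad
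\hat S=n\bmu\nr{H_j}\mu,\qquad S=n\bmu\nr{E_jf}\mu\le n\bmu\nr f\bmu .
\]
Then $Z$, $\hat S$ and $S$ are the sums of the $\nu$ largest values of
$|N_R-\bar N_R|$, $N_R$ and $\bar N_R$, respectively. Also
\[
n\bmu\,\hat M_k(j)=c_1\bigl(\tilde Z+\sqrt{a\hat S}+a\nu\bigr).
\]
This gives the second assertion of (i) at once.

Let $\psi$ range over the sums $\sum_R\pm\I_R$ over $\nu$ distinct cells. Then
\[
Z=\sup_\psi\Bigl|\sum_{i\le n}\bigl(\psi(X_i)-\E\psi(X_i)\bigr)\Bigr|,\qquad
\tilde Z=\sup_\psi\Bigl|\sum_{i\le n/2}\bigl(\psi(X_{2i})-\psi(X_{2i-1})\bigr)\Bigr| .
\]
So \eqref{eq:tal} applies to both $Z$ and $\tilde Z$, with the same $S$. Let $Z'$
be the analogue of $Z$ for $\lfloor n/2\rfloor$ observations. Jensen's inequality
gives $\E Z'\le\E\tilde Z$ and $\E Z'\le\E Z$. The triangle inequality then gives
$\E Z\le2\E\tilde Z+2$ and $\E\tilde Z\le2\E Z$. Hence, with probability at least
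$1-2e^{-x}$,
\begin{equation}\label{eq:ZZ}
Z\le6\tilde Z+3+7C(\sqrt{Sx}+x).
\end{equation}
If $c_1\ge6$, integrating this tail bound gives (ii).

Next, $\hat S$ is at least the number of observations in the $\nu$ cells with
largest $\bar N_R$, which is binomial with mean $S$. So
$\hat S\ge S-\sqrt{2Sx}\ge S/2-x$ with probability at least $1-e^{-x}$. Combining
this with \eqref{eq:ZZ} at $x=a\ge1$ gives the first assertion of (i), for a
suitable numerical $c_1$.

Finally, \eqref{eq:tal} gives $\E_t[Z]+\E_t[\tilde Z]\lesssim\E Z+\sqrt S+1$.
Since $\hat S\le S+Z$, we have $\sqrt{a\hat S}\le\sqrt{aS}+a+Z$. This proves
(iii). \qed

\subsection{Proof of Lemma~\ref{lem:count}}

For $\lambda>0$ let $\mathcal R_\lambda$ be the set of dyadic rectangles of
volume $V$ on which the average of $f$ exceeds $\lambda$. Let $O_\lambda$ be
their union. The dyadic strong maximal operator is dominated by a composition of
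$d$ univariate dyadic maximal operators, so it is bounded on $\LL_z$ for $z>1$.
Apply it to $f\I_{\{f>\lambda/2\}}$ with $1<z<1/\gamma$. This gives
\[
|O_\lambda|\lesssim\lambda^{-z}\int_{\{f>\lambda/2\}}f^z\lesssim\lambda^{-1/\gamma}.
\]

Fix a point $x$ with no dyadic coordinate. To each rectangle
$\prod_iI_i\in\mathcal R_\lambda$ containing $x$ associate $\prod_iI_i'$, where
$I_i'$ is the half of $I_i$ that does not contain $x_i$. These smaller rectangles
are pairwise disjoint. Indeed, two distinct rectangles containing $x$ have
strictly nested sides in some direction, and the corresponding halves do not
meet. So $x$ lies in at most $2^d|O_\lambda|/V$ members of $\mathcal R_\lambda$.
Integrating over $x\in O_\lambda$ gives
\[
\#\mathcal R_\lambda\le2^d(|O_\lambda|/V)^2\lesssim(V^{-\gamma}/\lambda)^{2/\gamma}.
\]
Moreover $\mathcal R_\lambda$ is empty unless $\lambda\lesssim V^{-\gamma}$. Since
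$b>2/\gamma$, summing $(nV\lambda)^b\#\mathcal R_\lambda$ over dyadic $\lambda$
proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:bumps}}

For smooth $u$ we have
$\|\nabla^m_{i,y}u\|_{r_i}\le\min\{2^m\|u\|_{r_i},\,y^m\|\partial_i^mu\|_{r_i}\}$.
In case (a), apply this to each $u_k$. The sum of the bounds is
$\lesssim\sum_kh_k^{s_i}\min\{1,y/h_k\}^m\lesssim y^{s_i}$, because $0<s_i<m$. In
case (b), apply it to $\sum_ku_k$. By disjointness the bound is
$\lesssim h^{s_i}\min\{1,y/h\}^m\le y^{s_i}$. \qed

\subsection{Proof of Lemma~\ref{lem:fano}}

Let the $\vartheta_b$ be independent and uniformly distributed. Let $\Omega^b$ be
the union of the supports of the $\psi_{b,w}$, $w\le W_b$. Let
$\tilde\vartheta_b$ minimize $\|(\tilde f-f_0-\psi_{b,w})\I_{\Omega^b}\|_p$ over
$w$. If $\tilde\vartheta_b\ne\vartheta_b$, then
$\|(\tilde f-f_\vartheta)\I_{\Omega^b}\|_p\ge\frac12\|\psi_{b,1}\|_p$.

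Condition on the coordinates of $\vartheta$ other than $b$. The Kullback--Leibler
divergence of the law of the sample under $f_\vartheta$ from its law under
$f_\vartheta-\psi_{b,\vartheta_b}$ is at most
$n\int\psi_{b,\vartheta_b}^2/f_0\le\frac14\log W_b$. Fano's inequality gives
\[
\PP(\tilde\vartheta_b\ne\vartheta_b)
\ge1-\frac{\frac14\log W_b+\log2}{\log W_b}\ge\frac14 .
\]
For $p=\infty$, apply this to a block with largest $\|\psi_{b,1}\|_\infty$. For
$p<\infty$, put $\Sigma=\sum_b\|\psi_{b,1}\|_p^p$ and
$Z=\sum_b\|\psi_{b,1}\|_p^p\I_{\{\tilde\vartheta_b\ne\vartheta_b\}}$. Then
$0\le Z\le\Sigma$ and $\E Z\ge\Sigma/4$, so
\[
\E\|\tilde f-f_\vartheta\|_p\ge\tfrac12\E Z^{1/p}
\ge\tfrac12\Sigma^{1/p-1}\E Z\ge\tfrac18\Sigma^{1/p}. \qquad\qed
\]

\end{document}
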